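\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tF}{\widetilde{\mathcal F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Adp}{\operatorname{Adp}}
\newcommand{\Cogen}{\operatorname{Cogen}}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\lp}[1]{{}^{\perp_{>0}}#1}

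\title{\bf Cosilting complexes of arbitrary length and AIR-cotilting objects in Grothendieck categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang and Wei proved that AIR-cotilting, quasi-cotilting and cosilting modules are the same, and that they correspond to 2-term cosilting complexes and to torsion-free cover classes. We prove these theorems for complexes of any finite length over any Grothendieck category, with no finiteness or purity hypothesis. We also show that a resolving subcategory of the unbounded derived category which is closed under products is a precover class if and only if it is a cover class, if and only if it is closed under direct limits. The subcategory need not be bounded, and is not assumed to come from a t-structure. Finally, we answer a question of Zhang and Wei by constructing an AIR-tilting module which is not silting.
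\end{abstract}

\section{Introduction}

Cotilting theory has been tied to approximations since Auslander and Reiten \cite{AuR} described cotilting modules over artin algebras by contravariantly finite resolving subcategories. The $\tau$-tilting theory of Adachi, Iyama and Reiten \cite{AIR} and the silting modules of \cite{AMV} placed this relation in the setting of 2-term complexes. Cosilting modules were introduced by Breaz and Pop \cite{BP} and by Zhang and Wei \cite{ZW}. The main theorem of \cite{ZW} says that AIR-cotilting, quasi-cotilting and cosilting modules coincide. Up to equivalence they correspond to 2-term cosilting complexes, to torsion-free cover classes (see also \cite{BZ}) and to torsion-free special precover classes. The same paper describes cosilting complexes by specially contravariantly finite resolving subcategories of the derived category.

Later work extended parts of this picture. Parra, Saor\'{\i}n and Virili \cite{PSV1,PSV2} treated the 2-term case in Grothendieck categories. They showed that a torsion-free class is quasi-cotilting if and only if it is cosilting, precovering, covering, or closed under direct limits. For longer complexes over a ring, Marks and Vit\'oria \cite{MV} identified the cosilting classes with the definable, cosuspended and co-intermediate subcategories. Definable coaisles in compactly generated categories are studied in \cite{La,LV}. On the tilting side, Gupta \cite{Gu}, Zhou \cite{Zh} and Wei and Zhou \cite{WZ} found that longer silting complexes should be compared with objects of an \emph{extended heart}. In particular, \cite{WZ} shows that their truncations are quasi-tilting. The converse fails on that side already for modules; see \cite[Section 1]{ZW} and \cite{BHPST}.

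We show that on the cotilting side the whole picture holds in every length and in every Grothendieck category $\G$. For $n\ge1$, let $\HH$ be the category of complexes in the derived category $\D$ of $\G$ with cohomology in degrees $0,\dots,n-1$. The notions used below are defined in Sections 2--4. For $n=1$ we have $\HH=\G$, and for modules they are the notions of \cite{ZW}.

Section 2 deals with resolving subcategories of $\D$ and with cosilting complexes. In Section 3 we construct a cosilting complex from an arbitrary quasi-cotilting object of $\HH$. Section 4 treats AIR-cotilting objects and completes the proofs of the first two theorems below. Section 5 concerns the question, raised in \cite[Sections 1 and 4]{ZW}, whether every AIR-tilting module is silting. Our main results are the following.

\begin{Th}\label{A}
Let $\G$ be a Grothendieck category, $n\ge1$ and $M\in\HH$. The following are equivalent:

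$(1)$ $M$ is AIR-cotilting;

$(2)$ $M$ is quasi-cotilting;

$(3)$ $M$ is cosilting.
\end{Th}

\begin{Th}\label{B}
For every Grothendieck category and every $n\ge 1$ there are bijections between

$(1)$ equivalence classes of AIR-cotilting (resp., quasi-cotilting, cosilting) objects of $\HH$;

$(2)$ equivalence classes of $(n+1)$-term cosilting complexes;

$(3)$ torsion-free cover classes in $\HH$.

\noindent Moreover, a torsion-free class in $\HH$ is a cover class if and only if it is a special precover class, if and only if it is a precover class, if and only if it is closed under direct limits.
\end{Th}

The last assertion comes from a theorem which needs no bound at all.

\begin{Th}\label{C}
Let $\T$ be a resolving subcategory of $\D$ which is closed under products. The following are equivalent:

$(1)$ $\T$ is a precover class;

$(2)$ $\T$ is a special precover class;

$(3)$ $\T$ is a cover class;

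$(4)$ $\T$ is closed under direct limits;

$(5)$ $\T=\lp K$ for a pure-injective object $K$ of $\D$.
\end{Th}

In particular, the word ``specially'' can be deleted from \cite[Theorem 1.1]{ZW}. The implication $(3)\Rightarrow(4)$ is a derived form of Enochs' conjecture for these subcategories; for arbitrary classes of modules, a counterexample under $V=L$ is given in \cite{Zc}.

\begin{Th}\label{E}
There is a noetherian $\mathbb C$-algebra of global dimension two with a $12$-dimensional AIR-tilting module which is not silting.
\end{Th}

Throughout, $Q$ is an injective cogenerator of $\G$, $\Ch(\G)$ is the category of complexes, and $\Hom$ is taken in $\D$ unless indicated otherwise. Subcategories are full, closed under isomorphisms and contain $0$. Products in $\D$ are computed on K-injective representatives; products in $\G$ need not be exact. We write $\D^{\ge m}$ for the complexes with cohomology in degrees $\ge m$, and $\D^+=\bigcup_m\D^{\ge m}$. The \emph{cocone} of a morphism is its cone shifted by $[-1]$. The class $\mathcal X*\mathcal Y$ consists of the objects $E$ in triangles $X\to E\to Y\to$ with $X\in\mathcal X$, $Y\in\mathcal Y$. Finally,
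\[
\lp{\mathcal X}=\{Y\mid \Hom(Y,\mathcal X[i])=0\text{ for all } i>0\},\qquad
\mathcal X^{\perp_{>0}}=\{Y\mid \Hom(\mathcal X,Y[i])=0\text{ for all } i>0\}.
\]

\section{Precover classes in the derived category and cosilting complexes}

In this section we prove Theorem \ref{C} and apply it to cosilting complexes.

As in \cite{ZW}, a subcategory $\T\subseteq\D$ is \emph{resolving} if it is closed under extensions and $[-1]$. It is then closed under cocones. If it is also closed under products, it is closed under direct summands, because $X\oplus Z\cong Z$ for $Z=(X\oplus Y)^{\mathbb N}$. We say that $\T$ is \emph{closed under direct limits} if the complexes lying in $\T$ are closed under direct limits in $\Ch(\G)$.

A morphism $g:G\to N$ with $G\in\T$ is a \emph{$\T$-precover} if every morphism from $\T$ to $N$ factors through $g$. It is a \emph{cover} if moreover $gf=g$ forces $f$ to be invertible. It is \emph{special} if its cocone $K$ satisfies $\Hom(\T,K[1])=0$. We call $\T$ a (special) precover class, or a cover class, if every object has a morphism of the corresponding kind. A precover class closed under summands is closed under coproducts, since a precover of the coproduct splits.

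An object $N$ is \emph{pure-injective} if for every set $J$ there is $s:N^J\to N$ with $s\iota_j=1$ for all the canonical sections $\iota_j:N\to N^J$. The objects $Q[i]$ are pure-injective, and so are products and shifts of pure-injective objects.

We collect three known results.

\begin{Pro}\label{known}
$(1)$ {\rm\cite[Theorems 1.2 and 3.2]{EB}} Let $\mathbf C$ be a class in a Grothendieck category which is closed under direct limits. An object with a $\mathbf C$-precover has a $\mathbf C$-cover. If $\mathbf C$ is also closed under coproducts, and all its objects are direct limits of objects from one subset of $\mathbf C$, then $\mathbf C$ is a cover class.

$(2)$ {\rm\cite[Theorem 1.8]{Kr}} Let $R$ be a ring and $N\in\D(\Mod R)$ be pure-injective. A morphism $L\to N$ is zero if its composite with every morphism from a compact object to $L$ is zero.

$(3)$ {\rm\cite[Theorem 1.1]{RS}} A full subcategory of a presentable $\infty$-category which is closed under limits and filtered colimits is presentable, and its inclusion has a left adjoint.
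\end{Pro}

Recall that $\D$ is the homotopy category of a presentable stable $\infty$-category $\mathbf D$, in which filtered colimits are computed by direct limits of complexes \cite[\S\S1.3.4--1.3.5]{HA}. A resolving subcategory closed under products is closed under fibres and products in $\mathbf D$, hence under all limits.

The next lemma is standard; compare \cite{LZ} for (1) and \cite[Lemma 2.1]{Jo} for (2).

\begin{Lem}\label{cover}
Let $\C$ be a subcategory of $\D$.

$(1)$ If $\C$ is closed under finite sums and direct limits, then every object with a $\C$-precover has a $\C$-cover.

$(2)$ If $\C$ is closed under extensions, then every $\C$-cover is special.
\end{Lem}

\begin{proof}
(1) Let $\mathbf C$ be the class of complexes lying in $\C$. Represent the precover by a chain map $B\to N$ of K-injective complexes. Every null-homotopic map to $N$ factors through the contractible complex $N'=\mathrm{Cone}(1_N)[-1]$. So $B\oplus N'\to N$ is a $\mathbf C$-precover in $\Ch(\G)$. By Proposition \ref{known}(1) there is a $\mathbf C$-cover $c:B'\to N$. Here $B'$ is a summand of $B\oplus N'$, so it is K-injective. If $cf$ is homotopic to $c$, then $cf-c$ factors through $N'\in\mathbf C$, and so equals $cs$ with $s$ null-homotopic. Then $f-s$ is invertible. Hence $c$ is a cover in $\D$.

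(2) Let $K\to G\xrightarrow{g}N\to$ be the triangle of a cover, and let $h:X\to K[1]$ with $X\in\C$. The composite $X\to G[1]$ defines a triangle $G\to E\to X\to$ with $E\in\C$, and $g$ extends to $E$. As $g$ is a cover, $G\to E$ splits. So $h$ factors through $N$, hence through $g$, and $h=0$.
\end{proof}

\begin{Lem}\label{refl}
Let $\T\subseteq\D$ be resolving and closed under products.

$(1)$ If $\T$ is closed under direct limits, then it is a precover class.

$(2)$ If $\T$ is closed under $[1]$ and coproducts, then every $X\in\D$ lies in a triangle $U\to X\to V\to$ with $V\in\T$ and $\Hom(U,\T)=0$.
\end{Lem}

\begin{proof}
In both cases Proposition \ref{known}(3) applies, and the left adjoint gives (2). In (1), the class $\mathbf T$ of complexes lying in $\T$ is the fibre product of $\Ch(\G)\to\mathbf D\leftarrow\T$. These are accessible categories and both functors preserve filtered colimits, so $\mathbf T$ is accessible \cite[Proposition 5.4.6.6]{HTT}. By Proposition \ref{known}(1), $\mathbf T$ is a cover class in $\Ch(\G)$. A $\mathbf T$-cover of a K-injective complex is a $\T$-precover in $\D$.
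\end{proof}

\begin{Lem}\label{cont}
Let $N\in\D$ be pure-injective and let $L=\varinjlim X_j$ in $\Ch(\G)$. A morphism $f:L\to N$ in $\D$ which vanishes on every $X_j$ is zero.
\end{Lem}

\begin{proof}
The Gabriel--Popescu theorem gives an exact functor $\ell:\Mod R\to\G$ with a fully faithful right adjoint $\rho$. The right adjoint $\mathbf R\rho$ of $\ell:\D(\Mod R)\to\D$ preserves products, so $\mathbf R\rho N$ is pure-injective. Put $L'=\varinjlim\rho X_j$, so that $\ell L'\cong L$. The adjoint $L'\to\mathbf R\rho N$ of $f$ vanishes on every $\rho X_j$. Every morphism from a compact object to $L'$ factors through some $\rho X_j$. Now apply Proposition \ref{known}(2).
\end{proof}

The following lemma adapts the tree modules of Sl\'avik and Trlifaj \cite{ST} and \v Saroch \cite{Sa} to complexes. Its counting argument is due to Hunter \cite{Hu}; see \cite{Ba,St} for its use in cotilting theory.

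\begin{Lem}\label{tree}
Let $\lambda$ be an infinite regular cardinal and $(X_\alpha)_{\alpha<\lambda}$ a direct system of complexes with limit $L$. Put $P=\bigoplus X_\alpha$. For every nonzero morphism $e:L\to W$ in $\D$ there is a chain map $\psi:Y\to L$ such that

$(1)$ $e\psi\ne0$ in $\D$;

$(2)$ $Y$ is a directed union of subcomplexes $Y_S$, each of which is a direct summand both of $Y$ and of a finite sum of copies of $P$.
\end{Lem}

\begin{proof}
Let $K_\alpha$ be the kernel of the canonical map $\bigoplus_{\beta\le\alpha}X_\beta\to X_\alpha$. The $K_\alpha$ form an increasing chain of direct summands of $P$, and $P/\bigcup K_\alpha=L$. Take $W$ K-injective. Choose a strong limit cardinal $\mu>\lambda$ of cofinality $\lambda$ with $\mu\ge|\Hom_{\Ch}(P,W[-1])|$. Then $\mu^{<\lambda}=\mu$ and $\mu^\lambda=2^\mu$.

Let $B$ be the set of all functions $\lambda\to\mu$. For $S\subseteq B$, take a copy $P_b$ of $P$ for each $b\in S$. Let $Y_S$ be the quotient of $\bigoplus_{b\in S}P_b$ in which the copies of $K_\alpha$ in $P_b$ and $P_c$ are identified whenever $b|_\alpha=c|_\alpha$. Then $Y=Y_B$ is the direct limit of the $Y_S$ with $S$ finite and nonempty.

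(2) Fix such an $S$ and order it linearly. Let $\Delta(b,c)\le\lambda$ be the largest $\alpha$ with $b|_\alpha=c|_\alpha$. For $b\in B$, let $b^*$ be the first element of $S$ at which $\Delta(b,-)$ is maximal. We claim that $b|_\alpha=c|_\alpha$ implies $b^*|_\alpha=c^*|_\alpha$. If some $s\in S$ extends $b|_\alpha$, both sides equal $b|_\alpha$. Otherwise $\Delta(b,s)=\Delta(c,s)$ for all $s\in S$, and $b^*=c^*$. So the identity maps $P_b\to P_{b^*}$ induce a retraction $Y\to Y_S$.

For $b\notin S$ and $\alpha=\Delta(b,b^*)$, the complex $Y_{S\cup\{b\}}$ is the pushout of $Y_S\leftarrow K_\alpha\to P_b$. Hence it is isomorphic to $Y_S\oplus P/K_\alpha$, and (2) follows by induction on $|S|$.

(1) Let $U\subseteq Y$ be the sum of the images of all copies of all $K_\alpha$. Then $Y/U=L^{(B)}$. The complex $U$ is a quotient of a coproduct of $\mu$ summands of $P$, one for each function $\alpha\to\mu$ with $\alpha<\lambda$. So $|\Hom(U[1],W)|\le\mu^\mu=2^\mu$. The subset $\{0,e\}^B$ of $\Hom(L^{(B)},W)$ has $2^{2^\mu}$ elements, so one of them is nonzero on $Y$. This element is $e$ composed with the summation map $L^{(B)}\to L$ over some subset of $B$. Take for $\psi$ the composite $Y\to L^{(B)}\to L$.
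\end{proof}

\begin{Pro}\label{picover}
Let $\T$ be a resolving precover class closed under products. Every pure-injective object $N$ has a $\T$-cover. Its cocone is pure-injective and lies in $\T^{\perp_{>0}}$.
\end{Pro}

\begin{proof}
Let $G\xrightarrow{g}N\xrightarrow{\delta}W\to$ be the triangle of a $\T$-precover. Let $\C$ consist of the objects $X$ with $\delta f=0$ for all $f:X\to N$. Then $\C$ contains $\T$ and is closed under coproducts and summands.

We claim that $\C$ is closed under direct limits. By \cite[Corollary 1.7]{AdR} it is enough to consider the limit $L$ of a chain in $\C$ indexed by an infinite regular cardinal. Suppose that $\delta f\ne0$ for some $f:L\to N$. Lemma \ref{tree} gives $\psi:Y\to L$ with $\delta f\psi\neq0$ and with all $Y_S$ in $\C$. Write $f\psi|_{Y_S}=gh_S$, and choose retractions $r_S:Y\to Y_S$. Represent $(h_Sr_S)_S$ by a chain map $u:Y\to\Pi$, where $\Pi$ is a K-injective representative of $\prod_SG\in\T$. Then $f\psi|_{Y_S}$ factors through $u|_{Y_S}$.

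The mapping cone $Z$ of $u$ is the direct limit of the mapping cones $Z_S$ of the maps $u|_{Y_S}$. The composite $Z[-1]\to Y\xrightarrow{f\psi}N$ vanishes on each $Z_S[-1]$, so it is zero by Lemma \ref{cont}. Thus $f\psi$ factors through $\Pi\in\T$, and $\delta f\psi=0$. This contradiction proves the claim.

Since $g$ is a $\C$-precover, Lemma \ref{cover}(1) gives a $\C$-cover of $N$. Its domain is a summand of $G$, so it is a $\T$-cover. We may therefore assume that $g$ is a cover. Its cocone $K$ lies in $\T^{\perp_{>0}}$, by Lemma \ref{cover}(2) and closure under $[-1]$.

Let $s:N^J\to N$ satisfy $s\iota_j=1$ for all $j$. Since $G^J\in\T$, we can complete $s$ to a morphism of triangles $(s'',s',s)$ from $K^J\to G^J\to N^J\to$ to $K\to G\to N\to$. Each $s'\iota_j$ is invertible because $g$ is a cover. Hence each $\theta_j=s''\iota_j$ is invertible. The morphism $s''\circ\prod\theta_j^{-1}$ shows that $K$ is pure-injective.
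\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The implication $(5)\Rightarrow(4)$ follows from Lemma \ref{cont}. Lemmas \ref{refl}(1) and \ref{cover} give $(4)\Rightarrow(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is trivial.

$(1)\Rightarrow(5)$ For $N$ pure-injective, let $\Omega N\to G(N)\to N\to$ be the triangle of its $\T$-cover. Put
\[
\N=\{\Omega^m(Q[i])\mid m\ge0,\ i\in\Z\},\qquad K=\prod_{N\in\N}\Omega N .
\]
By Proposition \ref{picover}, $K$ is pure-injective and $\T\subseteq\lp K$. Let $X\in\lp K$. We show that $X\in\T$ in three steps.

\emph{Step 1.} Every morphism $X\to N$ with $N\in\N$ lifts to $G(N)$, since $\Hom(X,\Omega N[1])=0$. Taking the product of such lifts, we get $X\to G_0$ with $G_0\in\T$ through which every morphism $X\to K$ factors. Its cone is again in $\lp K$. By induction there are triangles
\[
X_m\to G_m\to X_{m+1}\to,\qquad X_0=X,\quad X_m\in\lp K,\quad G_m\in\T,
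\]
such that $\Hom(G_m,K)\to\Hom(X_m,K)$ is surjective.

\emph{Step 2.} Lift the tower $\cdots\to X_2[-2]\to X_1[-1]\to X_0$ to $\mathbf D$, and let $X_\infty$ be its limit. The cone $\widehat X_m$ of $X_\infty[m]\to X_m$ is the limit over $l\ge1$ of the cones of $X_{m+l}[-l]\to X_m$. These cones lie in $G_{m+l-1}[1-l]*\cdots*G_m\subseteq\T$, so $\widehat X_m\in\T$. The morphism $X_m\to G_m$ factors through $\widehat X_m$. Hence $\Hom(\widehat X_m,K)\to\Hom(X_m,K)$ is surjective, and the cone $X_\infty[m+1]$ of $X_m\to\widehat X_m$ lies in $\lp K$. As $m$ is arbitrary, $\Hom(X_\infty,K[j])=0$ for all $j\in\Z$.

\emph{Step 3.} The triangulated subcategory $\T_\infty=\bigcap_{i\in\Z}\T[i]$ is closed under products and coproducts. Lemma \ref{refl}(2) gives a triangle $U\to X_\infty\to V\to$ with $V\in\T_\infty$ and $\Hom(U,\T_\infty)=0$. For all $j$ we have $\Hom(V,K[j])=0$, and therefore $\Hom(U,K[j])=0$.

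For $i\ge0$ put $A_i=G(Q[i])[-i]$. Then $A_i\to Q$ is a $\T[-i]$-cover whose cocone is a summand of $K[-i]$. So it induces isomorphisms $\Hom(U,A_i[j])\cong\Hom(U,Q[j])$. Since $\T[-i-1]\subseteq\T[-i]$, we can choose morphisms $A_{i+1}\to A_i$ over $Q$. The homotopy limit $A$ of this tower lies in every $\T[-i]$, hence in $\T_\infty$. The Milnor sequence gives $\Hom(U,Q[j])\cong\Hom(U,A[j])=0$ for all $j$. Thus $U=0$ and $X_\infty\in\T$. Finally, $X\in X_\infty*\widehat X_0\subseteq\T$.
\end{proof}

We turn to cosilting complexes. Fix $n\ge1$. An \emph{$(n+1)$-term complex} is a complex $\sigma$ of injectives concentrated in degrees $0,\dots,n$. Such complexes are, up to isomorphism, exactly the objects $\sigma\in\D^{\ge0}$ with
\begin{equation}\label{id}
\Hom(\D^{\ge n+1},\sigma)=0 .
\end{equation}
Let $\Adp\sigma$ be the class of summands in $\D$ of products of copies of $\sigma$. We call $\sigma$ \emph{partial cosilting} if $\Adp\sigma\subseteq\lp\sigma$. We call it \emph{cosilting} if, in addition, $\Adp\sigma$ generates $\mathcal K^b(\operatorname{Inj}\G)$ as a thick subcategory. For modules this is \cite[Definition 2.4]{ZW}, in view of \cite[Proposition 2.1]{ZW}. Two cosilting complexes are \emph{equivalent} if they have the same class $\Adp$.

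A subcategory $\T$ is \emph{$n$-intermediate} if it is resolving, closed under products, and $\D^{\ge n}\subseteq\T\subseteq\D^{\ge0}$. If $N$ is K-injective, its brutal truncation $N^{\ge0}\to N$ is a $\D^{\ge0}$-precover. So such a $\T$ is a precover class as soon as all objects of $\D^{\ge0}$ have precovers.

Once Theorem \ref{C} is available, the next proposition follows the arguments of \cite[Section 2]{ZW}.

\begin{Pro}\label{cx}
$(1)$ A partial cosilting $(n+1)$-term complex $\sigma$ is cosilting if and only if $\lp\sigma\cap\D^+\subseteq\D^{\ge0}$. In this case $\T=\lp\sigma$ is an $n$-intermediate precover class, and $\T\cap\T^{\perp_{>0}}=\Adp\sigma$.

$(2)$ Every $n$-intermediate precover class $\T$ is $\lp\sigma$ for an $(n+1)$-term cosilting complex $\sigma$. Moreover, there are triangles $W_{i+1}\to\sigma_i\to W_i\to$ for $0\le i<n$, where $W_0=Q$, each $\sigma_i\to W_i$ is a $\T$-precover, and $\sigma_0,\dots,\sigma_{n-1},W_n\in\Adp\sigma$.
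\end{Pro}

\begin{proof}
(1) Put $\T=\lp\sigma$ and $\PP=\Adp\sigma$. For $X\in\T$, the evaluation map $X\to\sigma^{\Hom(X,\sigma)}$ has its cone in $\T$. Iterating, we get triangles
\begin{equation}\label{cores}
X_m[-m]\to X\to V_m\to,\qquad X_m\in\T,\quad V_m\in\PP[1-m]*\cdots*\PP .
\end{equation}
If $\sigma$ is cosilting, then $Q$ is finitely built from $\PP$, so $\T\subseteq\D^{\ge-a}$ for some $a\ge1$. Taking $m=a$ in \eqref{cores} gives $\T\subseteq\D^{\ge0}$. Conversely, assume that $\T\cap\D^+\subseteq\D^{\ge0}$. Take $X=I[-n]$ with $I$ injective, and $m=n+1$. Then $X_m\in\D^{\ge0}$, the first map in \eqref{cores} is zero, and $X$ is a summand of $V_m$. So $\sigma$ is cosilting.

In this case \eqref{id} and \eqref{cores} give
\begin{equation}\label{desc}
\T=\D^{\ge n}*\PP[1-n]*\cdots*\PP,
\end{equation}
which is closed under products. For $N\in\D^{\ge0}$, apply \eqref{cores} to $X=N[-n]$ with $m=n$. We obtain a triangle $X_n\to N\to V_n[n]\to$ with $\Hom(\T,V_n[n])=0$, so $X_n\to N$ is a precover. Finally, the evaluation map of an object of $\T\cap\T^{\perp_{>0}}$ splits.

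(2) By Theorem \ref{C} we can choose the precovers $\sigma_i\to W_i$ special. Then all $W_i$ and $\sigma_i$ lie in $\T^{\perp_{>0}}$, and $W_n\in Q[-n]*\sigma_0[1-n]*\cdots*\sigma_{n-1}\subseteq\T$. So $\sigma=W_n\oplus\bigoplus\sigma_i$ lies in $\T\cap\T^{\perp_{>0}}$. By \eqref{id} it is an $(n+1)$-term complex, and it is partial cosilting because $\T$ is closed under products. From $Q\in\sigma_0*\sigma_1[1]*\cdots*W_n[n]$ we get $\lp\sigma\subseteq\lp Q=\D^{\ge0}$. Hence $\sigma$ is cosilting by (1), and \eqref{desc} gives $\lp\sigma\subseteq\T$. The other inclusion is clear.
\end{proof}

\begin{Cor}\label{ARcor}
The map $\sigma\mapsto\lp\sigma$ is a bijection between equivalence classes of $(n+1)$-term cosilting complexes and $n$-intermediate precover classes. \qed
\end{Cor}

\begin{Rem}
(1) In \cite[Theorem 1.1]{ZW}, $\T\subseteq\D^{\ge0}$ is resolving and closed under products, and every object of $\D^+$ has a finite $\T$-resolution. The last condition means $\D^+=\bigcup_m\T[m]$. Closure under products and summands then gives $\D^{\ge n}\subseteq\T$ for one $n$. So Corollary \ref{ARcor} is that theorem with ``specially'' deleted, for any Grothendieck category.

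(2) Closure under products cannot be omitted from Theorem \ref{C}. For abelian groups, $\{X\in\D^{\ge0}\mid H^0X\text{ is free}\}$ is a resolving precover class which is not closed under direct limits.
\end{Rem}

\section{Quasi-cotilting objects and cosilting objects}

In this section we show that the quasi-cotilting objects of $\HH$ are exactly the truncations of $(n+1)$-term cosilting complexes.

Let $\tau=\tau^{\le n-1}:\D^{\ge0}\to\HH$ be the canonical truncation. For $X\in\HH$ and $Y\in\D^{\ge0}$ we have
\begin{equation}\label{tau}
\Hom(X,\tau Y)\cong\Hom(X,Y),\qquad \Hom(X,\tau Y[1])\hookrightarrow\Hom(X,Y[1]).
\end{equation}
Products in $\HH$ are obtained by applying $\tau$ to products in $\D$, and $\tau\prod Y_j\cong\tau\prod\tau Y_j$. For $M\in\HH$, the class $\Adp M$ is formed with products in $\HH$. By \eqref{tau}, $\Hom(X,M[1])=0$ implies $\Hom(X,M'[1])=0$ for all $M'\in\Adp M$. Two objects of $\HH$ are \emph{equivalent} if they have the same class $\Adp$.

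A \emph{conflation} is a triangle $X\to Y\to Z\to$ with all three terms in $\HH$. For $\F\subseteq\HH$, put $\Cogen^0\F=\HH$. Let $\Cogen^{k+1}\F$ consist of the objects $X$ which admit a conflation $X\to F\to X'$ with $F\in\F$ and $X'\in\Cogen^k\F$. We write $\Cogen^kM$ for $\Cogen^k(\Adp M)$. These are the duals of the factor classes of \cite{Zh,WZ}.

A subcategory $\F\subseteq\HH$ is a \emph{torsion-free class} if it is closed under extensions and products in $\HH$, and $\Cogen^n\F\subseteq\F$. For $n=1$ the last condition is closure under subobjects. An $\F$-precover in $\HH$ with cocone $K$ is called \emph{special} if $\Hom(\F,\tau K[1])=0$. For $n=1$ the object $\tau K$ is its kernel.

Let $X\in\HH$ and $N'\subseteq N=H^{n-1}X$. We write $X_{N'}$ for the cocone of the canonical morphism $X\to(N/N')[1-n]$, and call it a \emph{top subobject} of $X$. It lies in $\HH$, has top cohomology $N'$, and has the same lower cohomology as $X$.

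\begin{Lem}\label{tf}
Let $\F\subseteq\HH$ be closed under extensions with $\Cogen^n\F\subseteq\F$. Then $\F$ is closed under top subobjects, and
\[
\tF=\{X\in\D^{\ge0}\mid\tau X\in\F\}
\]
is resolving. The map $\F\mapsto\tF$ is a bijection between torsion-free classes in $\HH$ and $n$-intermediate subcategories of $\D$, with inverse $\T\mapsto\T\cap\HH$.
\end{Lem}

\begin{proof}
Let $X\in\F$ and $C=N/N'$. The conflation $X_{N'}\to X\to C[1-n]$ and the $n-1$ conflations $C[-i]\to0\to C[1-i]$, $n>i\ge1$, show that $X_{N'}\in\F$. In particular $X'=\tau^{\le n-2}X\in\F$. The conflation $X'[-1]\to0\to X'$ then shows that $\tau(X[-1])=X'[-1]$ is in $\F$. So $\tF$ is closed under $[-1]$.

Let $X\to Y\to Z\to$ be a triangle with $X,Z\in\tF$, and let $Z'$ be the cone of $\tau X\to\tau Y$. An induced morphism $Z'\to Z$ is invertible on $H^i$ for $i\le n-2$ and monic on $H^{n-1}$. So $Z'$ is a top subobject of $\tau Z$. Hence $Z'\in\F$ and $\tau Y\in\F$.

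Conversely, let $\T$ be resolving and contain $\D^{\ge n}$. An object $X\in\D^{\ge0}$ lies in $\T$ if and only if $\tau X$ does. Also $\Cogen^n(\T\cap\HH)\subseteq\D^{\ge n}*\T[1-n]*\cdots*\T\subseteq\T$. The two notions of closure under products correspond, by the description of products in $\HH$.
\end{proof}

\begin{Pro}\label{approx}
For a torsion-free class $\F$ in $\HH$ the following are equivalent:

$(1)$ $\F$ is a precover class in $\HH$;

$(2)$ $\F$ is a special precover class in $\HH$;

$(3)$ $\F$ is a cover class in $\HH$;

$(4)$ $\F$ is closed under direct limits;

$(5)$ $\tF$ is a precover class in $\D$.
\end{Pro}

\begin{proof}
The truncation $\tau$ commutes with direct limits, so $(4)\Leftrightarrow(5)$ by Theorem \ref{C}. If these hold, $\tau$ turns $\tF$-precovers of objects of $\HH$ into $\F$-precovers, and Lemma \ref{cover}(1) gives (3). Lemma \ref{cover}(2) and \eqref{tau} give $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is trivial.

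$(1)\Rightarrow(5)$ Let $W\in\D^{\ge0}$. Take an $\F$-precover $F\to\tau W$, and let $K\in\D^{\ge0}$ be the cocone of $F\to W$. Let $K'$ be the part in degrees $0,\dots,n$ of an injective resolution of $K$. The cone $C$ of $K\to K'$ lies in $\D^{\ge n}$. The octahedral axiom gives triangles
\[
K'\to X\to W\to K'[1],\qquad F\to X\to C\to .
\]
So $X\in\tF$. Let $Y\to W$ be a morphism with $Y\in\tF$. Its restriction to $\tau Y$ factors through $F$. Hence the composite $Y\to K'[1]$ factors through $\tau^{\ge n}Y$, and it is zero by \eqref{id}. Thus $X\to W$ is a precover.
\end{proof}

An \emph{injective copresentation} of $M\in\HH$ is an $(n+1)$-term complex $\sigma$ with $\tau\sigma\cong M$. Put $\F_\sigma=\HH\cap\lp\sigma$. By the last part of the proof of Lemma \ref{tf}, $\F_\sigma$ is closed under extensions, $\Cogen^n\F_\sigma\subseteq\F_\sigma$, and $\widetilde{\F_\sigma}=\D^{\ge0}\cap\lp\sigma$. By \eqref{tau}, $\Hom(\F_\sigma,M[1])=0$.

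\begin{Def}
Let $M\in\HH$.

(1) $M$ is \emph{quasi-cotilting} if $\Cogen^nM=\Cogen^{n+1}M$ and $\Hom(\Cogen^nM,M[1])=0$.

(2) $M$ is \emph{cosilting} if $\Cogen^nM=\F_\sigma$ for some injective copresentation $\sigma$ of $M$.
\end{Def}

These notions are dual to the quasi-tilting and AIR tilting objects of \cite{WZ}, respectively; we keep the names of \cite{ZW}. Proposition \ref{cos} and most of Lemma \ref{qtf} are dual to results of \cite[Sections 2 and 3]{WZ}. We prove them because products need not be exact here.

\begin{Pro}\label{cos}
Let $\sigma$ be an injective copresentation of $M$. Then $\Cogen^nM=\F_\sigma$ if and only if $\sigma$ is a cosilting complex. In this case $M$ is quasi-cotilting.
\end{Pro}

\begin{proof}
Assume that $\Cogen^nM=\F_\sigma$. Since $\tau(\sigma^J)\in\Adp M\subseteq\F_\sigma$, the complex $\sigma$ is partial cosilting. Suppose that it is not cosilting. By Proposition \ref{cx}(1) and a shift, there is $Y\in\D^{\ge0}$ with $H^0Y\ne0$ and $\Hom(Y,\sigma[i])=0$ for all $i\ge0$. Then $\tau Y\in\F_\sigma\subseteq\Cogen^1M$, so $H^0Y$ embeds in $H^0M'$ via a morphism $\tau Y\to M'\in\Adp M$. Thus there is a nonzero morphism $\tau Y\to\sigma$. It extends to $Y$ by \eqref{id}, a contradiction.

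Conversely, let $\sigma$ be cosilting. Then $\F_\sigma$ contains $\Adp M$, hence also $\Cogen^nM$. For $X\in\F_\sigma$, the evaluation map $X\to\sigma^J$ has its cone $X'$ in $\lp\sigma$, and it factors through $\tau(\sigma^J)$. The cone of $X\to\tau(\sigma^J)$ has no cohomology in degrees $\ge n$, and it is the cocone of a morphism $X'\to\tau^{\ge n}(\sigma^J)$. So it lies in $\F_\sigma$. Therefore $\F_\sigma\subseteq\Cogen^kM$ for all $k$, and both assertions follow.
\end{proof}

For the rest of this section, $M$ is quasi-cotilting and $\F=\Cogen^nM$. Every $X\in\F$ has a conflation $X\to M'\to X'$ with $M'\in\Adp M$ and $X'\in\F$.

\begin{Lem}\label{qtf}
$\F$ is a torsion-free class, and $\Adp M=\{X\in\F\mid\Hom(\F,X[1])=0\}$.
\end{Lem}

\begin{proof}
Let $X\to Y\to Z$ be a conflation and $0\le k\le n$.

We first show by induction on $k$ that $X\in\Cogen^kM$ and $Z\in\F$ imply $Y\in\Cogen^kM$. For $k\geq1$, take conflations $X\to M'\to X'$ and $Z\to M''\to Z'$ with $M',M''\in\Adp M$, $X'\in\Cogen^{k-1}M$ and $Z'\in\F$. The homotopy pushout of $Y$ along $X\to M'$ is an extension of $Z$ by $M'$, so it splits. This gives a conflation $Y\to M'\oplus Z\to X'$. By the octahedral axiom, the cone of $Y\to M'\oplus M''$ lies in $X'*Z'$, hence in $\Cogen^{k-1}M$. The case $k=n$ shows that $\F$ is closed under extensions.

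Next let $Y\in\F$ and $Z\in\Cogen^kM$. Take a conflation $Y\to M'\to Y'$ with $M'\in\Adp M$ and $Y'\in\F$. The cone of $X\to M'$ lies in $Z*Y'\subseteq\Cogen^kM$, so $X\in\Cogen^{k+1}M$. Iterating gives $\Cogen^n\F\subseteq\F$. Hence $\tF$ is resolving, by Lemma \ref{tf}.

A product in $\D$ of objects of $\F$ lies in $\D^{\ge n}*P_{n-1}[1-n]*\cdots*P_0$, where each $P_i$ is a product in $\D$ of objects of $\Adp M$. Since $\tau P_i\in\Adp M$, this product lies in $\tF$. So $\F$ is closed under products in $\HH$. For the last assertion, note that the conflation $X\to M'\to X'$ splits if $\Hom(\F,X[1])=0$.
\end{proof}

Let $E$ be the minimal injective resolution of $M$, so that the cycles $Z^i$ are essential in $E^i$. Let $\sigma_0$ be its part in degrees $0,\dots,n$. The next proof extends that of \cite[Lemma 4.13]{ZW}.

\begin{Lem}\label{min}
$\F\subseteq\F_{\sigma_0}$.
\end{Lem}

\begin{proof}
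Let $X\in\F$ be a complex concentrated in degrees $0,\dots,n-1$, and let $g:X\to\sigma_0[1]$ be a chain map. Let $L$ be the inverse image of $Z^n$ under $g^{n-1}:X^{n-1}\to E^n$. It contains the boundaries. Replacing $X^{n-1}$ by $L$ gives a subcomplex $X'$ which is a top subobject of $X$. So $X'\in\F$.

The restriction of $g$ to $X'$ is a chain map to $E[1]$, and is therefore null-homotopic. Extend the homotopy to $X$ by injectivity and subtract the resulting map from $g$. This does not change $L$, so we may assume that $g$ vanishes on $X'$. Then the image of $g^{n-1}$ meets the essential subobject $Z^n$ trivially, and $g=0$.

Thus $\Hom(\F,\sigma_0[1])=0$. For $i\ge1$, the group $\Hom(X,\sigma_0[i])$ embeds in $\Hom(\tau(X[1-i]),\sigma_0[1])$ by \eqref{id}, and so it vanishes as well.
\end{proof}

\begin{Lem}\label{crit}
Let $X\in\HH$ satisfy $X[-1]\in\tF$ and $\Hom(X,M[1])=0$. If some morphism $F\to X$ with $F\in\F$ is epic on $H^{n-1}$, then $X\in\F$.
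\end{Lem}

\begin{proof}
The cocone $Y$ of $F\to X$ lies in $\HH$ and in $X[-1]*F\subseteq\tF$. So $Y\in\F$, and there is a conflation $Y\to M'\to Y'$ with $M'\in\Adp M$ and $Y'\in\F$. The homotopy pushout $P$ of $F\leftarrow Y\to M'$ fits into conflations $F\to P\to Y'$ and $M'\to P\to X$. The first shows that $P\in\F$, and the second splits. As $\tF$ is closed under summands, $X\in\F$.
\end{proof}

The following is the key result of this section.

\begin{Pro}\label{key}
There is an injective object $I$ such that $\F=\F_\sigma$ for $\sigma=\sigma_0\oplus I[-n]$. In particular, every quasi-cotilting object is cosilting.
\end{Pro}

\begin{proof}
Put $\N=\{H^{n-1}X\mid X\in\F\}$. By Lemma \ref{tf}, $\N$ is closed under subobjects and contains all cohomology objects of all $X\in\F$. It is also closed under coproducts. Indeed, for $X_j\in\F$ the canonical monomorphism $\bigoplus H^{n-1}X_j\to\prod H^{n-1}X_j$ factors through $H^{n-1}(\prod X_j)\in\N$.

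For $N\in\G$, let $t(N)$ be the sum of the images of all morphisms from $\N$ to $N$. It is a quotient of an object of $\N$. Fix a generator of $\G$, and let $I$ be the product of the injective envelopes of its quotients $C$ with $t(C)=0$. Since $\N$ is closed under subobjects, $\Hom_\G(\N,I)=0$. Also, every nonzero $N$ with $t(N)=0$ contains such a quotient $C\neq0$, so $\Hom_\G(N,I)\ne0$.

We have $\Hom(X,I[-n][i])=\Hom_\G(H^{n-i}X,I)$. Together with Lemma \ref{min}, this gives $\F\subseteq\F_\sigma$.

For the converse, let $X\in\F_\sigma$. All the objects $\tau(X[-j])$ with $j\ge0$ lie in $\F_\sigma$, and $\tau(X[-n])=0$. By descending induction on $j$, we may assume that $X[-1]\in\tF$. Put $N=H^{n-1}X$, and note that $\Hom_\G(N,I)=0$. Every top subobject $X_{N'}$ lies in $\F_\sigma$, and $\tau(X_{N'}[-1])=\tau(X[-1])$. So it satisfies the first two hypotheses of Lemma \ref{crit}. For $N'=0$ we can take $F=0$ there, and we get $X_{N'}\in\F$.

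We claim that if $X_{N'}\in\F$ and $N''/N'=t(N/N')$, then $X_{N''}\in\F$. Choose $F_0\in\F$ and a morphism $F_0\to(N''/N')[1-n]$ which is epic on $H^{n-1}$. Pull back the conflation
\[
X_{N'}\to X_{N''}\to(N''/N')[1-n]
\]
along this morphism. We obtain a conflation $X_{N'}\to F\to F_0$, so that $F\in\F$, and a morphism $F\to X_{N''}$ which is epic on $H^{n-1}$. Lemma \ref{crit} proves the claim.

Applying the claim to $N'=0$ gives $X_{N_1}\in\F$ for $N_1=t(N)$. Applying it to $N'=N_1$ gives $X_{N_2}\in\F$, where $N_2/N_1=t(N/N_1)$. But then $N_2\in\N$, so $N_2\subseteq t(N)=N_1$. Hence $t(N/N_1)=0$. Since $\Hom_\G(N/N_1,I)=0$, we conclude that $N=N_1$ and $X\in\F$.
\end{proof}

\section{AIR-cotilting objects}

In this section we extend the definition of AIR-cotilting modules to $\HH$ and prove the first two main theorems.

\begin{Def}\label{air}
An object $M\in\HH$ is \emph{AIR-cotilting} if it satisfies the following conditions.

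(1) $M$ has an injective copresentation $\sigma$ with $\Adp M\subseteq\F_\sigma$.

(2) There are $\Cogen^nM$-precovers $g_i:M_i\to Q_i$ for $0\le i<n$, where $M_i\in\Adp M$, $Q_0=Q$, the object $Q_{i+1}$ is $\tau$ of the cocone of $g_i$, and $Q_n\in\Adp M$.
\end{Def}

For $n=1$, condition (2) asks for an exact sequence $0\to Q_1\to M_0\to Q$ with $Q_1,M_0\in\Adp M$, in which the last map is a $\Cogen^1M$-precover. Since $Q$ is injective, it is equivalent to ask for an $\Adp M$-precover \cite[Lemma 4.2]{ZW}. So we recover \cite[Definition 4.1]{ZW}. We do not decide whether $\Adp M$-precovers would also suffice when $n\ge2$.

\begin{Pro}\label{airq}
Every AIR-cotilting object is quasi-cotilting.
\end{Pro}

\begin{proof}
Condition (1) gives $\Cogen^nM\subseteq\F_\sigma$, so $\Hom(\Cogen^nM,M[1])=0$. Let $X_0\in\Cogen^nM$. We must show that $X_0\in\Cogen^{n+1}M$. For $0\le j\le n$ we construct objects $X_j\in\HH$ with the property
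\[
(*_j)\qquad\text{every morphism $X_j\to Q_i$ with $0\le i\le n-j$ factors through $\Adp M$.}
\]
Condition (2) gives $(*_0)$. Given $X_j$, complete its evaluation map to a triangle
\[
X_j\xrightarrow{u}M'_j\xrightarrow{p}X_{j+1}\xrightarrow{\varepsilon}X_j[1],\qquad M_j'=\tau\big(M^{\Hom(X_j,M)}\big).
\]
Every morphism from $X_j$ to $\Adp M$ factors through $u$. By $(*_j)$, so does every morphism $X_j\to Q$. Hence $H^0(u)$ is monic and $X_{j+1}\in\HH$.

Let $f:X_{j+1}\to Q_i$ with $i<n-j$, and let $K\to M_i\xrightarrow{g_i}Q_i\xrightarrow{\delta}K[1]$ be a triangle. Since $fp$ factors through $g_i$, there is $b:X_j\to K$ with $\delta f=b[1]\varepsilon$. The morphism $b$ factors through $\tau K=Q_{i+1}$, and hence through $u$ by $(*_j)$. So $\delta f=0$, and $f$ factors through $M_i$. This proves $(*_{j+1})$.

The triangles for $j=0,\dots,n$ are the required $n+1$ conflations.
\end{proof}

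\begin{proof}[Proof of Theorem \ref{A}]
Proposition \ref{airq} gives $(1)\Rightarrow(2)$, and Proposition \ref{key} gives $(2)\Rightarrow(3)$.

$(3)\Rightarrow(1)$ Let $\Cogen^nM=\F_\sigma$. Condition (1) of Definition \ref{air} is clear. By Propositions \ref{cos} and \ref{cx}, there are triangles $W_{i+1}\to\sigma_i\to W_i\to$ in $\D^{\ge0}$, where $W_0=Q$, the maps $\sigma_i\to W_i$ are $\lp\sigma$-precovers, and $\sigma_i,W_n\in\Adp\sigma$. Let $g_i:\tau\sigma_i\to\tau W_i$ be their truncations. These are $\F_\sigma$-precovers by \eqref{tau}. By the five lemma, $\tau$ of the cocone of $g_i$ is $\tau W_{i+1}$. Since $\tau\sigma_i$ and $\tau W_n$ lie in $\Adp M$, condition (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The last assertion is Proposition \ref{approx}. By that proposition, Lemma \ref{tf} and Corollary \ref{ARcor}, the map $\sigma\mapsto\F_\sigma$ is a bijection from (2) to (3). By Proposition \ref{cos}, the cosilting objects are exactly the truncations $M=\tau\sigma$ of $(n+1)$-term cosilting complexes, and $\Cogen^nM=\F_\sigma$. So $M\mapsto\Cogen^nM$ maps (1) onto (3). It is injective because $\Cogen^nM$ determines $\Adp M$, by Lemma \ref{qtf}.
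\end{proof}

\section{AIR-tilting modules and silting modules}

In this section we prove Theorem \ref{E}. Thus the dual of the equivalence $(1)\Leftrightarrow(3)$ in Theorem \ref{A} is false, already for $n=1$.

We recall the definitions from \cite{ZW,AMV}. An $R$-module $M$ is \emph{AIR-tilting} if it has a projective presentation $\alpha$, and there is an exact sequence $R\xrightarrow{g}M_0\to M_1\to0$ with $M_0,M_1\in\operatorname{Add}M$, such that $\Hom_R(\alpha,M^{(J)})$ and $\Hom_R(g,M^{(J)})$ are surjective for every set $J$. It is \emph{silting} if it has a projective presentation $\xi$ such that
\[
\Gen M=\{L\mid\Hom_R(\xi,L)\text{ is surjective}\}.
\]

Grade the domain $A=\mathbb C[x,y,z]/(x^2+z^3-1)$ by $\Gamma=\Z/2\times\Z/3$, with $\deg x=\deg y=(1,0)$ and $\deg z=(0,1)$. Graded $A$-modules are the modules over the skew group algebra $R$ of the character group of $\Gamma$ over $A$. Since $A$ is the coordinate ring of a smooth surface, $R$ is noetherian of global dimension two. Projective $R$-modules are projective over $A$.

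Let $P_0$ and $P_1$ be the graded free modules of rank one generated in degrees $(0,0)$ and $(1,0)$. Put
\[
\alpha_1=\begin{pmatrix}x&y\end{pmatrix}:P_1^2\to P_0,\qquad
\alpha_2=\begin{pmatrix}x&y&0\\0&x&y\end{pmatrix}:P_1^3\to P_0^2,
\]
and let $M$ be the cokernel of $\alpha=\alpha_1\oplus\alpha_2$. Write $\mathfrak m=(x,y)$.

\begin{Lem}\label{ex1}
$M$ is an AIR-tilting module of dimension $12$.
\end{Lem}

\begin{proof}
Consider the graded modules $V$ in which $x$ and $y$ annihilate all components of degree $(1,*)$. They are the modules over a factor algebra $\overline R$ of $R$. They satisfy $\mathfrak m^2V=0$, so $z^3$ acts on them as $1$. Therefore $V\mapsto(x,y:V_{(0,0)}\rightrightarrows V_{(1,0)})$ is an equivalence from $\Mod\overline R$ to the representations of the Kronecker quiver. In particular, $\overline R$ is finite dimensional and hereditary.

The cokernels of $\alpha_1$ and $\alpha_2$ are $\overline R$-modules. They correspond to the two indecomposable injective representations $\mathbb C\rightrightarrows0$ and $\mathbb C^2\rightrightarrows\mathbb C$. So $\dim M=3(1+3)=12$, and $\operatorname{Add}M$ is the class of injective $\overline R$-modules.

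For $V=M^{(J)}$, the map $v\mapsto(xv,yv)$ from $V_{(0,0)}$ to $V_{(1,0)}^2$ is surjective. This map is $\Hom_R(\alpha_1,V)$. It follows that $\Hom_R(\alpha_2,V)$, which sends $(u,v)$ to $(xu,yu+xv,yv)$, is surjective too.

Take an injective resolution $0\to\overline R\to M_0\to M_1\to0$ over $\overline R$, and let $g$ be the composite $R\to\overline R\to M_0$. Every map $R\to M^{(J)}$ factors through $\overline R$ and then extends to $M_0$.
\end{proof}

\begin{Lem}\label{ex2}
Let $\xi:F_1\to F_0$ be a projective presentation of $M$ such that $\Hom_R(\xi,M)$ is surjective. Then $C=\Ker\xi$ has rank at most two over $A$.
\end{Lem}

\begin{proof}
Every map $F_1\to M$ factors through $\xi$, so it vanishes on $C$. The graded modules over $A/\mathfrak m=\mathbb C[z]/(z^3-1)$ are direct sums of copies of two graded simple modules, and both of these embed in $M$. Hence $C\subseteq\mathfrak mF_1$.

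Lift $1_M$ to chain maps $(f_1,f_0):\xi\to\alpha$ and $(g_1,g_0):\alpha\to\xi$. Write $1-g_0f_0=\xi h$, and put $u=1-g_1f_1-h\xi$. Then $\xi u=0$, so $u(F_1)\subseteq C\subseteq\mathfrak mF_1$. If $c\in C$ and $f_1(c)=0$, then $c=u(c)$, so $c=u^j(c)\in\mathfrak m^jF_1$ for all $j$. Krull's intersection theorem gives $c=0$. Thus $f_1$ embeds $C$ in $\Ker\alpha$, which has rank $5-3=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
By Lemma \ref{ex1}, it remains to show that $M$ is not silting. Suppose that it is silting with respect to $\xi$. Since $M[x^{-1}]=0$, the map $\xi[x^{-1}]$ is a split epimorphism. By Lemma \ref{ex2}, its kernel $C'$ is a projective $A[x^{-1}]$-module of rank at most two.

Let $\mathfrak q=(y,z)$. The graded modules over $A/\mathfrak q=\mathbb C[x]/(x^2-1)$ are direct sums of copies of three non-isomorphic graded simple modules. Each of these is free of rank one over $A/\mathfrak q$. So at most two of them occur in $C'/\mathfrak qC'$, and one of them, say $L$, receives no nonzero graded map from $C'$. As $x$ acts invertibly on $L$, the map $\Hom_R(\xi,L)$ is surjective. But $L\notin\Gen M$, because $x^2M=0$. This is a contradiction.
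\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AIR} T. Adachi, O. Iyama and I. Reiten, $\tau$-tilting theory, Compos. Math. 150 (2014), 415--452.

\bibitem{AdR} J. Ad\'amek and J. Rosick\'y, Locally Presentable and Accessible Categories, London Math. Soc. Lecture Note Ser. 189 (1994).

\bibitem{AMV} L. Angeleri H\"ugel, F. Marks and J. Vit\'oria, Silting modules, Int. Math. Res. Not. (2016), 1251--1284.

\bibitem{AuR} M. Auslander and I. Reiten, Applications of contravariantly finite subcategories, Adv. Math. 86 (1991), 111--152.

\bibitem{Ba} S. Bazzoni, Cotilting modules are pure-injective, Proc. Amer. Math. Soc. 131 (2003), 3665--3672.

\bibitem{BHPST} S. Bazzoni, I. Herzog, P. P\v r\'{\i}hoda, J. \v Saroch and J. Trlifaj, Pure projective tilting modules, arXiv:1703.04745.

\bibitem{BP} S. Breaz and F. Pop, Cosilting modules, arXiv:1510.05098.

\bibitem{BZ} S. Breaz and J. \v Zemli\v cka, Torsion classes generated by silting modules, Ark. Mat. 56 (2018), 15--32.

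\bibitem{EB} R. El Bashir, Covers and directed colimits, Algebr. Represent. Theory 9 (2006), 423--430.

\bibitem{Gu} E. Gupta, On $d$-term silting objects and (co)torsion pairs in truncated derived categories, arXiv:2407.10562.

\bibitem{Hu} R. H. Hunter, Balanced subgroups of abelian groups, Trans. Amer. Math. Soc. 215 (1976), 81--98.

\bibitem{Jo} P. J{\o}rgensen, Auslander--Reiten triangles in subcategories, J. K-Theory 3 (2009), 583--601.

\bibitem{Kr} H. Krause, Smashing subcategories and the telescope conjecture -- an algebraic approach, Invent. Math. 139 (2000), 99--133.

\bibitem{La} R. Laking, Purity in compactly generated derivators and t-structures with Grothendieck hearts, Math. Z. 295 (2020), 1615--1641.

\bibitem{LV} R. Laking and J. Vit\'oria, Definability and approximations in triangulated categories, Pacific J. Math. 306 (2020), 557--586.

\bibitem{LZ} R. Laking and A. Zvonareva, Limits and colimits in silting theory with applications to the wall and chamber structure of an algebra, arXiv:2605.07555.

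\bibitem{HTT} J. Lurie, Higher Topos Theory, Ann. of Math. Stud. 170 (2009).

\bibitem{HA} J. Lurie, Higher Algebra (2017).

\bibitem{MV} F. Marks and J. Vit\'oria, Silting and cosilting classes in derived categories, J. Algebra 501 (2018), 526--544.

\bibitem{PSV1} C. E. Parra, M. Saor\'{\i}n and S. Virili, Locally finitely presented and coherent hearts, arXiv:1908.00649.

\bibitem{PSV2} C. E. Parra, M. Saor\'{\i}n and S. Virili, Tilting preenvelopes and cotilting precovers in general Abelian categories, arXiv:2103.14159.

\bibitem{RS} S. Ragimov and T. M. Schlank, The $\infty$-categorical reflection theorem and applications, arXiv:2207.09244.

\bibitem{Sa} J. \v Saroch, Approximations and Mittag-Leffler conditions -- the tools, Israel J. Math. 226 (2018), 737--756.

\bibitem{ST} A. Sl\'avik and J. Trlifaj, Approximations and locally free modules, Bull. Lond. Math. Soc. 46 (2014), 76--90.

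\bibitem{St} J. \v S\v{t}ov\'{\i}\v cek, All $n$-cotilting modules are pure-injective, Proc. Amer. Math. Soc. 134 (2006), 1891--1897.

\bibitem{WZ} J. Wei and Y. Zhou, AIR tilting subcategories of extended hearts, arXiv:2512.13218.

\bibitem{Zc} C. Zhang, A counterexample to Enochs' conjecture under $V=L$, arXiv:2609.25495.

\bibitem{ZW} P. Zhang and J. Wei, Cosilting complexes and AIR-cotilting modules, arXiv:1601.01385.

\bibitem{Zh} Y. Zhou, Tilting theory for extended module categories, arXiv:2411.15473.

\end{thebibliography}
}

\end{document}
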